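\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Truthful-in-Expectation Ordinal MMS Allocations for Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truthful-in-expectation (TIE) mechanisms that divide indivisible goods among $n$ additive agents and always give each agent her $1$-out-of-$d$ maximin share (MMS).
The ideal is $d=n$, and standard rounding of the equal division gives $d=2n-1$.
To our knowledge, no TIE mechanism with $d\le(2-\Omega(1))n$ was known.
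In this paper, we give a TIE mechanism with $d=n+O(\sqrt n\log^5 n)$ that runs in expected polynomial time.
Every agent receives every good with probability exactly $1/n$, so the mechanism is truthful and ex-ante envy-free even in the sense of stochastic dominance (SD).
On the negative side, either SD property alone forces $d>n+\sqrt{n/2}-1$.
The optimal guarantee of SD-truthful mechanisms is therefore $d=n+\widetilde\Theta(\sqrt n)$.
The mechanism extends to unequal entitlements and the anyprice share.
It builds on the idea that Lin, Tao, Wu, and Zhang (2026) used for chores: fix the marginals, and write them as an average of fractional allocations in which agents play complementary roles.
\end{abstract}

\section{Introduction}

Fair division asks how to share a set $M$ of $m$ items among a set $N$ of $n$ agents whose preferences differ.
This paper concerns indivisible goods and additive valuations.

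The standard share-based benchmark in this setting is due to Budish~\cite{Bud11}.
An agent's \emph{$1$-out-of-$d$ maximin share} is the value she secures by dividing the goods into $d$ bundles and keeping the worst one.
The case $d=n$ is the maximin share (MMS), which cannot always be given to all agents at once~\cite{KPW18}.
Two relaxations are common.
A multiplicative approximation gives each agent a fraction of her MMS.
An \emph{ordinal} approximation, the one originally used by Budish, gives her the full $1$-out-of-$d$ share for some $d>n$.

Valuations are private, so a mechanism should also encourage honest reports.
Budish's mechanism attains $d=n+1$, but it clears the market only approximately and is truthful only in a large-market limit.
Deterministic mechanisms that are exactly truthful have very weak fairness guarantees, even for two agents~\cite{ABCM17}.

This has motivated randomized mechanisms that are truthful in expectation (TIE) and fair in every realization.
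The results so far are multiplicative.
For goods, the guaranteed fraction of the MMS has risen from $1/n$~\cite{BT25} to $\Omega(1/\log n)$~\cite{BFM26}, and then to $1/6$~\cite{MTW26}.
For chores, Lin, Tao, Wu, and Zhang~\cite{LTWZ26} obtained the ratio $1.97$.
For the ordinal relaxation, standard rounding of the equal division is TIE and gives $d=2n-1$ (Section~\ref{sec:simple}).
It thus treats each agent as if the population were twice as large.
We ask whether this loss can be made negligible.

\begin{center}\begin{minipage}{0.95\linewidth}
\textbf{Main Question.}
\emph{Is there a TIE mechanism for goods whose every outcome gives each agent her $1$-out-of-$(n+o(n))$ maximin share? How many extra bundles does truthfulness require?}
\end{minipage}\end{center}

\subsection{Our Results}

We answer the first question positively, with a mechanism whose marginals do not depend on the reports.
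Such a mechanism is truthful and ex-ante envy-free in the sense of stochastic dominance (SD).

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 1} (Theorem~\ref{thm:main} and Corollary~\ref{cor:equal}).
\emph{There is an SD-truthful and SD-envy-free mechanism, running in expected polynomial time, that is ex-post $1$-out-of-$\bigl(n+O(\sqrt n\log^5n)\bigr)$ MMS.}
\end{tcolorbox}

Theorem~\ref{thm:main} is stated for arbitrary entitlements $b_1,\dots,b_n$.
Agent $i$ receives each good with probability $b_i$.
She always obtains her anyprice share for the entitlement $(1-\eps)b_i$, where $\eps=O\bigl(\sqrt{\max_jb_j}\,\log^5(1/\min_jb_j)\bigr)$.
A variant for equal entitlements gives the exact MMS to all but $O(\sqrt n\log^5n)$ agents (Corollary~\ref{cor:most}).

We next show that the square root is necessary.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Result 2} (Theorem~\ref{thm:lower}).
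\emph{If $0\le k\le\sqrt{n/2}-1$, then no SD-truthful mechanism, and no SD-envy-free mechanism, is ex-post $1$-out-of-$(n+k)$ MMS.}
\end{tcolorbox}

For both classes of mechanisms, the number of extra bundles is therefore $\sqrt n$ up to logarithmic factors.
Two limitations should be noted.
Result~1 is asymptotic and improves on $2n-1$ only for large $n$.
Result~2 does not cover TIE mechanisms that have neither SD property.

\subsection{A Technical Overview}

\paragraph{Roles That Average to the Equal Division.}
Our starting point is the method of~\cite{LTWZ26}.
They obtain truthfulness by fixing all marginals at $1/n$.
They then express the equal division as an average of intermediate fractional allocations, each of which can be rounded safely.
In these allocations, an agent plays one of two roles: she takes more of her large chores and fewer small ones, or the reverse.
A few roles suffice for a constant ratio, but we need to reach a share with no loss in value.
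We therefore create one role for each bundle of a maximin partition.
A role takes a small fraction of many goods, and slot rounding turns it into a bundle at least as valuable as the original one.
Averaged over her roles, an agent uses slightly less than $1/n$ of every good.

\paragraph{Two Teams That Cancel Each Other's Errors.}
The roles must be chosen so that no good is overused.
In~\cite{LTWZ26}, agents compensate for one another within pairs and triples.
Here the compensation is between two halves of the population.
With $k$ spare bundles, each good has spare capacity about $k/n$, and roles use fractions of about $1/k$.
Random roles cause errors of order $1/\sqrt k$, which would require $k\approx n^{2/3}$.
We instead let each team shift its fractions so as to cancel the other team's errors.
An agent may shift only within groups of similar goods, so the average error on a group remains.
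Choosing the roles by vector balancing reduces these averages to about $1/k$, and then $k\approx\sqrt n$ is enough.
Since the teams choose independently, the shifts do not change the marginals.

\subsection{Related Work}

\paragraph{Truthful Mechanisms.}
Bu and Tao~\cite{BT25} designed TIE mechanisms by decomposing truthful fractional rules.
Babaioff, Feige, and Manaker Morag~\cite{BFM26} also used intermediate fractional allocations, and completed partial allocations to match prescribed marginals, as we do.
They showed that equal marginals cannot guarantee more than a $1/n$ fraction of the MMS.
Result~1 shows that this obstacle disappears after a slight ordinal relaxation.
Ma, Tao, and Wang~\cite{MTW26} obtained the first constant fraction, and Babaioff and Frosh~\cite{BF26} studied the limits of multiplicative guarantees.

\paragraph{Ordinal MMS Approximations.}
Without incentive constraints, successive guarantees include $d=2n-2$~\cite{AS22}, $d=\lfloor3n/2\rfloor$~\cite{HSS22}, and $d=4\lceil n/3\rceil$~\cite{AGST24}.
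The closest work to ours is that of Ezra and Garbuz~\cite{EG26}, who study the regime $d=n+o(n)$ and its compatibility with ex-ante proportionality.
We do not claim that regime as new for non-strategic agents.
Our contribution is to reach it under exact truthfulness and SD-envy-freeness, and to identify the correct lower-order term under these requirements.

\paragraph{Rounding Techniques.}
Slot rounding is due to Shmoys and Tardos~\cite{ST93}, and its form for goods appears in~\cite{BCKM13}.
Our construction of roles adapts the grouping technique from bin packing~\cite{KK82}.
We select roles by repeated halving, as in~\cite{LSV86}, using the constructive form~\cite{BDGL18} of Banaszczyk's theorem~\cite{Ban98}.

\section{Preliminaries}

There are $n\ge2$ agents.
Agent $i$ has a nonnegative additive valuation $v_i$ and a public entitlement $b_i>0$, where $\sum_ib_i=1$.
We write
\[
\beta=\max_ib_i,\qquad L=\bigl\lceil\log_2(2/\min\nolimits_ib_i)\bigr\rceil,\qquad U=2^L .
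\]
Thus $L\ge2$, $U\ge2n$, and $1/U\le\beta$.
All constants hidden by $O(\cdot)$ are absolute.
Each agent ranks the goods by nonincreasing value, with ties broken in a fixed order.

An \emph{allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$, and a \emph{partial allocation} may leave goods unassigned.
A \emph{partial fractional allocation} is a nonnegative matrix $z$ with $\sum_iz_{ie}\le1$ for every good $e$.

\begin{definition}[Shares]
The $1$-out-of-$d$ maximin share $\mu_i^d$ is the largest $\tau$ for which $M$ can be partitioned into $d$ bundles, each worth at least $\tau$ to agent $i$.
The anyprice share $\APS_i(b)$ is the largest $\tau$ for which some distribution over bundles worth at least $\tau$ contains each good with probability at most $b$~\cite{BEF21}.
\end{definition}

Choosing a uniformly random bundle of a partition shows that $\APS_i(b)\ge\mu_i^d$ whenever $b\ge1/d$.
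A mechanism is \emph{ex-post $1$-out-of-$d$ MMS} if, at every profile, every allocation in its support satisfies $v_i(X_i)\ge\mu_i^d$ for all $i$.

\begin{definition}[SD-truthfulness and SD-envy-freeness~\cite{BM01}]
An upper set of agent $i$ is a set $T=\{e:v_i(e)\ge t\}$.
A mechanism is SD-truthful if, whatever the others report, no misreport of agent $i$ increases $\E|X_i\cap T|$ for any of her upper sets $T$.
For equal entitlements, it is SD-envy-free if $\E|X_i\cap T|\ge\E|X_j\cap T|$ for all agents $i,j$ and all upper sets $T$ of $i$.
\end{definition}

Integrating over $t$ shows that SD-truthfulness implies TIE, meaning that honest reporting maximizes expected value.
In the same way, SD-envy-freeness implies ex-ante envy-freeness.
A mechanism with $\Pr[e\in X_i]=b_i$ at every profile is SD-truthful, and it is SD-envy-free when entitlements are equal.

We use two known tools.
The first is proved in Appendix~\ref{app:slots} for completeness.

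\begin{lemma}[Slot rounding]\label{lem:slots}
Let $z$ be a partial fractional allocation, and let each agent fix a partition of $M$ into parts.
One can compute a lottery over partial allocations with $\Pr[e\in X_i]=z_{ie}$ such that the following hold in every outcome, for every agent $i$ and each of her parts $P$.
\begin{enumerate}
\item[(a)] If $\sum_{e\in P}z_{ie}$ is an integer, then it equals $|X_i\cap P|$.
\item[(b)] $v_i(X_i\cap P)\ge\sum_{e\in P}z_{ie}v_i(e)-\max_{e\in P}v_i(e)$.
\end{enumerate}
\end{lemma}

Given vectors $a_p$ of Euclidean norm at most $1$, the Gram--Schmidt walk~\cite{BDGL18} samples signs $\sigma_p\in\{\pm1\}$ in polynomial time such that
$\E\exp\langle u,\sum_p\sigma_pa_p\rangle\le\exp(20\|u\|_2^2)$ for every $u$.
Markov's inequality, a union bound, and repetition until success give the second tool.

\begin{lemma}[Vector balancing]\label{lem:balance}
Given vectors $a_p$ with $\|a_p\|_2\le2$ and a set of $q\ge2$ test vectors, one can find, in expected polynomial time, signs $\sigma_p$ such that every test vector $u$ satisfies
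\[
\Bigl|\Bigl\langle u,\sum_p\sigma_pa_p\Bigr\rangle\Bigr|\le O(\sqrt{\log q})\cdot\|u\|_2 .
\]
\end{lemma}

\section{Roles}

We first describe the simple mechanism with $d=2n-1$.
We then replace each agent's uniform fractions by a list of roles that can be rounded without loss (Lemma~\ref{lem:roles}).

\subsection{The \texorpdfstring{$1$-out-of-$(2n-1)$}{1-out-of-(2n-1)} Mechanism}\label{sec:simple}

Suppose that entitlements are equal, and let $v_{(r)}$ be the value of an agent's $r$-th good.
Slot rounding of the equal division gives her one good from each block of $n$ consecutive ranks.
Her value is therefore at least
\[
\sum_{s\ge1}v_{(sn)}\ge\frac1n\sum_{r\ge n}v_{(r)} .
\]
In a partition into $2n-1$ bundles, at least $n$ bundles avoid her top $n-1$ goods.
Hence she receives at least $\mu_i^{2n-1}$.

To see where value is lost, consider an agent with $n-1$ goods of value $1$ and tiny goods of total value $k+1$.
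Her $1$-out-of-$(n+k)$ share is $1$.
With probability $1/n$ she misses all the large goods, and then her value is only about $(k+1)/n$.
She should instead receive a $1/(k+1)$ fraction of the tiny goods in this event, and she needs none of them otherwise.
The next construction does this for every valuation.

\subsection{From Bundles to Roles}

\begin{definition}[Role system]
A role system of agent $i$ on an item set $I$ consists of
\begin{itemize}
\item disjoint nonempty subsets of $I$, called groups;
\item positive weights $w_i(e)$ that differ by a factor of at most $2$ within each group;
\item a list of roles, each assigning a number $y_G\ge0$ to every group $G$.
\end{itemize}
The system is $\lambda$-diffuse if $\sum_Gy_G\le\lambda$ in every role.
A nonnegative vector $z_i$ realizes the role $y$ if it is zero outside the groups and, for every group $G$,
\[
\sum_{e\in G}w_i(e)z_{ie}=y_G\sum_{e\in G}w_i(e).
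\]
\end{definition}

The simplest realization takes the fraction $y_G$ of each item in $G$.
We write $\bar y_G$ for the average of $y_G$ over the list.
We set $\bar y_{ie}=\bar y_G$ if $e$ belongs to a group $G$ of agent $i$, and $\bar y_{ie}=0$ otherwise.

Let $C$ be a sufficiently large absolute constant, and define
\begin{equation}\label{eq:par}
\gamma=\sqrt\beta\,L^4,\qquad \eps=C\gamma L,\qquad \lambda=\frac{15L\beta}{\gamma}=\frac{15\sqrt\beta}{L^3}.
\end{equation}
We assume $\eps<1$.
Then $\beta\le\gamma\le\gamma L=\eps/C$.
Also $\lambda\ge U^{-2}$, because $\sqrt\beta\ge1/U$ and $L^3\le15U$.
We add $U^2$ dummy goods of value zero, which every agent ranks last and which are removed at the end.

The number of goods may be much larger than $U$.
We therefore keep a set $M_0$ of goods explicitly and represent all the others by a single item $*$.
A vector $z_i$ on $I=M_0\cup\{*\}$ is extended to $M$ by setting $z_{ie}=z_{i*}$ for $e\notin M_0$.

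\begin{lemma}\label{lem:roles}
One can compute a set $M_0$ with $|I|\le U^4$, and a $\lambda$-diffuse role system on $I$ for each agent, with the following properties.
\begin{enumerate}
\item[(a)] All lists have the same length $R$, which is a power of two.
\item[(b)] $\bar y_{ie}\le(1-\eps/4)\,b_i$ for every agent $i$ and item $e$.
\item[(c)] Each agent $i$ has a partition of $M$ such that, whenever $z_i$ realizes one of her roles, properties (a) and (b) of Lemma~\ref{lem:slots} imply $v_i(X_i)\ge\APS_i((1-\eps)b_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an agent and omit her index. Let
\[
d=\lfloor(1+\eps)/b\rfloor-2,\qquad k=\lceil\gamma/b\rceil ,
\]
and let $J$ be the least integer with $k2^J\ge d$.
We have $k\le2\gamma/b<d\le U$, so $1\le J\le L$.

We start from a value $\tau\ge\APS((1-\eps)b)$, an integer $Q\ge1$, and a list of $dQ$ bundles.
Each bundle is worth at least $\tau$, and each good belongs to at most $Q$ bundles.
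Appendix~\ref{app:bundles} shows how to compute such a list.
(A reader interested only in the maximin share may take $Q=1$ and a maximin partition.)
We add $2^J$ dummy goods to each bundle, using each dummy good at most $Q$ times.
This is possible since $d2^J\le U^2$.

A \emph{copy} is an occurrence of a good in a bundle.
List all copies in order of rank.
The copy in position $p$ then belongs to a good of rank at least $p/Q$.

\paragraph{Discarding Bundles.}
For $j=0,1,\dots,J$, let $t_j$ be the first position by which $kQ$ of the bundles still present have at least $2^j$ copies each.
Exactly $kQ$ bundles have this property at position $t_j$, and we discard them.
Every remaining bundle has fewer than $2^j$ copies up to $t_j$.
In particular, $t_0<\dots<t_J$, and the remaining bundles have no copies up to $t_0$.

Let $a_B$ be the value of the copies of bundle $B$ after position $t_J$.
We also discard the $kQ$ remaining bundles with the largest $a_B$.
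This leaves $d'Q$ \emph{kept} bundles, where
\begin{equation}\label{eq:kept}
d'=d-(J+2)k\ge\frac{1+\eps-3\beta-4\gamma L}{b}\ge\frac{1+\eps/2}{b}.
\end{equation}

\paragraph{Groups of Valuable Goods.}
For $0\le j<J$, consider the copies of kept bundles in positions $(t_j,t_{j+1}]$.
Cut them into consecutive \emph{blocks of level $j$}, each with $k2^jQ$ copies, except that the last block may be shorter.

Go through all blocks in order.
To a block of level $j$, assign a group consisting of the next $k2^j$ goods in rank order, starting from the best good.
After the last block, form one more group $G^+$ from the next $k2^J$ goods.
All these goods have weight $1$.

We claim that every good in a block's group is worth at least as much as every copy in the block.
Suppose that the block has level $j$, starts at position $p$, and is preceded by $q$ copies of kept bundles.
Each level has at most one short block.
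So the groups up to and including the current one contain at most
\[
q/Q+\sum_{j'\le j}k2^{j'}
\]
goods.
On the other hand, the bundles discarded in step $j'\le j$ have at least $k2^{j'}Q$ copies before position $p$.
Hence $p/Q$ exceeds the displayed quantity, which proves the claim.

Let $H$ be the total number of goods in these groups, including $G^+$.
The same count gives $H\le t_J/Q$.
Thus there are enough goods to form the groups, and every copy after $t_J$ has rank greater than $H$.
Moreover, $H\le d2^J+k2^{J+1}\le U^2+4U\le U^3$.
Let $M_0$ be the union, over all agents, of their first $H$ goods.
Then $|M_0|\le U^4/2$.

\paragraph{Groups in the Tail.}
The agent's \emph{tail} consists of her goods of rank greater than $H$, and it contains $M\setminus M_0$.
Let $V$ be its value.
The sum of $a_B$ over all bundles is at most $QV$, so every kept bundle has $a_B\le V/k$.

For $h=1,\dots,5L$, form a group from the tail goods in $M_0$ with value in $(2^{-h}V,2^{1-h}V]$, if there are any.
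The weight of such a good is its value.
Add the group $\{*\}$, with weight $1$.
The tail goods represented by no group have total value at most $|M_0|V/U^5\le\beta V$.

\paragraph{The Role of a Bundle.}
Each kept bundle $B$ defines the following role.
\begin{itemize}
\item If $B$ has $c$ copies in a block with group $G$, then $y_G=c/|G|$.
\item The extra group has $y_{G^+}=1/|G^+|$.
\item Every tail group, including $\{*\}$, has $y_G=a_B/((1-\beta)V)$, or $y_G=0$ if $V=0$.
\end{itemize}
The bundle has fewer than $2^{j+1}$ copies at level $j$, so each level contributes at most $2/k$ to $\sum_Gy_G$.
Each tail group also contributes at most $2/k$.
Therefore
\[
\sum_Gy_G\le\frac{2J+1+2(5L+1)}{k}\le\frac{15L}{k}\le\lambda .
\]

Over the kept bundles, the average of $y_G$ is at most $1/d'$ for a block's group and for $G^+$.
For a tail group, it is at most $1/((1-\beta)d')$.
Let $R$ be the least power of two that is at least $Ud'Q$ for every agent.
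Repeat the roles as evenly as possible to obtain a list of length $R$.
This increases the averages by a factor of at most $1+1/U\le1+\beta$.
By~\eqref{eq:kept},
\[
\bar y_G\le\frac{1+\beta}{(1-\beta)(1+\eps/2)}\,b\le(1-\eps/4)\,b .
\]
This proves (a) and (b).

For (c), take as parts the blocks' groups, the group $G^+$, and the entire tail.
Suppose that $z_i$ realizes the role of $B$.
From each block's group, the agent receives as many goods as $B$ has copies in that block.
By the claim above, these goods are worth at least $v(B)-a_B$ in total.
Her fractional value in the tail is at least $a_B$, and rounding loses at most the value of one tail good.
She also receives one good from $G^+$, which makes up for this loss.
Her value is thus at least $v(B)\ge\tau$.
\end{proof}

\section{The \texorpdfstring{$1$-out-of-$(n+\widetilde O(\sqrt n))$}{1-out-of-(n+O~(sqrt n))} Mechanism}

It remains to assign roles to all agents at once.
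The following lemma does so with an error that is nearly linear in $\lambda$.
Independent choices would give an error of order $\sqrt\lambda$.

\begin{lemma}[Coordination]\label{lem:coord}
Let $|I|\le U^4$ and $\lambda\ge U^{-2}$.
Suppose that each agent has a $\lambda$-diffuse role system on $I$, that all lists have length $R$, a power of two, and that $\sum_i\bar y_{ie}\le1$ for all $e$.
In expected polynomial time, one can compute $R^2$ matrices such that a uniformly random one, $z$, satisfies the following.
\begin{enumerate}
\item[(a)] In every outcome, $z_i$ realizes a role of agent $i$, for every $i$.
\item[(b)] $\E[z_{ie}]=\bar y_{ie}$ for all $i$ and $e$.
\item[(c)] In every outcome, $\sum_iz_{ie}\le\sum_i\bar y_{ie}+O(\lambda L^7)$ for every $e$.
\end{enumerate}
\end{lemma}

We prove the lemma in Sections~\ref{sec:classes}--\ref{sec:cancel} and assemble the mechanism in Section~\ref{sec:complete}.
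Throughout the proof, let
\[
\theta=C_1\lambda L^3,\qquad D=40L,
\]
where $C_1$ is a sufficiently large absolute constant.
The constant $C$ in~\eqref{eq:par} is chosen after $C_1$.

\subsection{Regular Classes}\label{sec:classes}

Consider the bipartite graph between groups and items, where the groups of different agents are distinct vertices.
For each $e\in G$, it has an edge $(G,e)$ of \emph{mass} $\bar y_G$.
Edges of mass zero are omitted.

For a set $\cC$ of edges, let $W_e(\cC)$ be the mass of its edges at item $e$.
The \emph{piece} of a group $G$ in $\cC$ is $\{e:(G,e)\in\cC\}$.
We first split the graph into subgraphs with nearly uniform degrees.

\begin{lemma}\label{lem:classes}
The edges can be partitioned efficiently into one light class and $O(L^3)$ regular classes, with the following properties.
In the light class, $W_e<D\theta$ for every item $e$.
Each regular class has parameters $s>0$ and $\omega\ge\theta$ such that every nonempty piece has size in $[s,Ds]$, and every item incident to the class has $W_e\in[\omega,D\omega]$.
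\end{lemma}

\begin{proof}
We proceed in rounds.
A round begins by moving to the light class all remaining edges of every item whose remaining mass is below $D\theta$.
An item is emptied in this way at most once, so the light class has the required property.

Let $W$ be the total mass now remaining.
Divide the nonisolated items into dyadic buckets by their remaining mass, and the nonisolated groups into dyadic buckets by their remaining degree.
Masses lie in $[U^{-2},1]$ and degrees lie in $[1,U^4]$, so each side has at most $5L$ buckets.

For each item bucket and each group bucket, take the subgraph between them.
Repeatedly delete from it any vertex whose mass in the subgraph is less than $1/(20L)$ of its mass when the buckets were formed.
The surviving edges, if any, form a regular class.
Indeed, all edges at a group have equal mass, so both piece sizes and item masses lie in ranges of ratio $40L=D$.
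The item masses are at least $D\theta/(20L)\ge\theta$.

The deleted edges pass to the next round.
Each vertex belongs to at most $5L$ subgraphs, so its deletions remove at most a quarter of its mass.
Summing over both sides, the deleted mass is at most $W/2$.
Initially $W\le U^4$, and the process ends once $W<D\theta$.
There are thus $O(L)$ rounds, each producing $O(L^2)$ classes.
\end{proof}

\subsection{Two Teams and Balanced Role Profiles}

\paragraph{Forming the Teams.}
Place each agent independently in team $A$ or team $B$, with probability $1/2$ each.
Let $W_e^A(\cC)$ and $W_e^B(\cC)$ be the teams' contributions to $W_e(\cC)$.
We omit $\cC$ when the class is fixed.

A single agent contributes at most $\lambda$ to $W_e$.
By the Chernoff bound, $\Pr[W_e^A<W_e/4]\le\exp(-W_e/(16\lambda))$.
In a regular class, $W_e\ge\theta$ for every incident item.
A union bound over $O(L^3U^4)$ pairs shows that, with probability at least $1/2$,
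\begin{equation}\label{eq:teams}
W_e^A,\ W_e^B\ \ge\ W_e/4\qquad\text{for every regular class and every incident item }e .
\end{equation}
We repeat until~\eqref{eq:teams} holds and then fix the teams.

\paragraph{Errors of a Team.}
A \emph{role profile} of a team selects one role for each member.
For a class $\cC$, a role $y$ has a load vector $f^{\cC}(y)\in\mathbb R^I$.
Its $e$-th entry is $y_G$ if the agent has a group $G$ with $(G,e)\in\cC$, and zero otherwise.
Given a profile of team $B$, the team's \emph{error} in the class is
\[
\Delta^B_e=\sum_{i\in B}f^{\cC}_e(\text{role of }i)-W_e^B .
\]
Team $A$ will cancel this error.
For a regular class, an incident item $e$, and a nonempty piece $P$ of an agent $i\in A$, define
\begin{equation}\label{eq:delta}
\delta_e^A=\frac{\Delta^B_e}{W_e^A},\qquad
\bar\delta_P=\frac{\sum_{e\in P}w_i(e)\,\delta_e^A}{\sum_{e\in P}w_i(e)} .
\end{equation}
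These quantities depend only on the profile of $B$.
Exchanging the teams defines $\Delta^A_e$, $\delta^B_e$, and $\bar\delta_P$ for the pieces of team $B$.

\begin{lemma}\label{lem:profiles}
There is an absolute constant $K$, independent of $C_1$, with the following property.
If $C_1\ge K^2$, then one can compute $R$ role profiles of team $B$ that together use every entry of every member's list exactly once, and each of which satisfies
\begin{align}
|\Delta^B_e|&\le K\sqrt{\lambda L\cdot\max\{W_e,\theta\}}&&\text{for every class and every item }e,\label{eq:T1}\\
|\bar\delta_P|&\le K\lambda L^3/\omega&&\text{for every regular class and every piece $P$ of team }A.\label{eq:T2}
\end{align}
The same holds with the teams exchanged.
\end{lemma}

\begin{proof}
We halve the lists recursively.
At an intermediate stage, every member has a sublist of the same length $\ell$.
Extend the definitions of $\Delta^B$ and $\bar\delta_P$ to this stage by averaging each member's load vector over her sublist.
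Both are zero when $\ell=R$.

To halve, split each member's sublist into pairs $p=(y_p,y'_p)$ and choose a sign $\sigma_p$ for every pair.
The first half keeps $y_p$ if $\sigma_p=1$ and $y'_p$ otherwise.
The second half keeps the other role.
The error vector of class $\cC$ then changes by
\begin{equation}\label{eq:change}
\pm\frac1\ell\sum_p\sigma_p\,g_p^{\cC},\qquad\text{where }g_p^{\cC}=f^{\cC}(y_p)-f^{\cC}(y'_p).
\end{equation}
The two halves have opposite changes, so one choice of signs controls both.

Let $c=O(L^3)$ be the number of regular classes.
In a regular class, every piece has at most $Ds$ items, so
\[
\|f^{\cC}(y)\|_2^2\le Ds\sum_Gy_G^2\le Ds\lambda^2 .
\]
Form $a_p$ by concatenating the vectors $g_p^{\cC}/(2\lambda\sqrt{Dsc})$ over all regular classes, and appending a unit coordinate private to $p$.
Then $\|a_p\|_2\le\sqrt2$.
We choose the signs by Lemma~\ref{lem:balance}, using the two families of tests below.
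There are $U^{O(1)}$ tests, so the factor in that lemma is $O(\sqrt L)$.

\emph{Single items.}
Fix a class and an item $e$, and write $\widehat W=\max\{W_e,\theta\}$.
Use the test whose entry in the private coordinate of $p$ is $(g_p^{\cC})_e$, and whose other entries are zero.
Assume inductively that~\eqref{eq:T1} holds at the current stage.
Since $\widehat W\ge K^2\lambda L$, we have $W_e^B+\Delta_e^B\le2\widehat W$.
All loads lie in $[0,\lambda]$, and hence
\[
\sum_p(g_p^{\cC})_e^2\le\lambda\sum_p\bigl(f_e^{\cC}(y_p)+f_e^{\cC}(y_p')\bigr)=\lambda\ell\,(W_e^B+\Delta_e^B)\le2\lambda\ell\,\widehat W .
\]
By~\eqref{eq:change}, the error $\Delta^B_e$ changes by $O\bigl(\sqrt{\lambda L\widehat W/\ell}\bigr)$.
The sum of these bounds over $\ell=R,R/2,\dots,2$ is geometric.
For a large enough $K$, inequality~\eqref{eq:T1} is therefore maintained at every stage.

\emph{Pieces.}
Fix a regular class and a piece $P$ of an agent $i\in A$.
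By~\eqref{eq:delta}, we have $\bar\delta_P=\langle u,\Delta^B\rangle$ for a vector $u$ supported on $P$.
The weights within $P$ differ by a factor of at most $2$, so~\eqref{eq:teams} gives
\[
0\le u_e\le\frac{2}{|P|}\cdot\frac4\omega,\qquad\text{and thus}\qquad\|u\|_2\le\frac{8}{\omega\sqrt s}.
\]
Use $u$ as a test in the coordinates of this class.
By~\eqref{eq:change}, the quantity $\bar\delta_P$ changes by at most
\[
\frac1\ell\cdot O(\sqrt L)\cdot2\lambda\sqrt{Dsc}\cdot\frac8{\omega\sqrt s}=O\Bigl(\frac{\lambda L^{5/2}}{\ell\,\omega}\Bigr).
\]
Summing over $\ell$ gives~\eqref{eq:T2}.

Recursing on both halves until $\ell=1$ produces the $R$ profiles.
\end{proof}

\subsection{Cancelling the Errors}\label{sec:cancel}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Each team independently chooses one of its $R$ profiles uniformly at random.
Consider an agent $i\in A$ with role $y$, and an edge $(G,e)$ of one of her groups.
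Set
\[
z_{ie}=
\begin{cases}
y_G,&\text{if the edge is in the light class},\\
y_G\,(1-\delta_e^A+\bar\delta_P),&\text{if it is in a regular class, in which $G$ has piece }P .
\end{cases}
\]
Team $B$ is treated symmetrically, and all other entries are zero.

\paragraph{Roles Are Realized.}
In a regular class, $W_e\ge\omega\ge\theta$.
For large $C_1$, inequalities~\eqref{eq:teams}, \eqref{eq:T1}, and~\eqref{eq:T2} give
\[
|\delta_e^A|\le4K\sqrt{\lambda L/\theta}\le\tfrac12,\qquad|\bar\delta_P|\le K/C_1\le\tfrac12 .
\]
Hence $z\ge0$.
By~\eqref{eq:delta}, we have $\sum_{e\in P}w_i(e)(\bar\delta_P-\delta_e^A)=0$.
The correction thus preserves the weighted sum on every piece, and so on every group.
A group of mass zero has $y_G=0$ in every role and needs no correction.
This proves (a).

\paragraph{Marginals Are Preserved.}
Each agent's role is uniform on her list.
Therefore $\E[y_G]=\bar y_G$ and $\E[\Delta^B]=0$.
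For an agent in $A$, the correction $\bar\delta_P-\delta_e^A$ is a linear function of $\Delta^B$.
It has mean zero and is independent of her role.
The same argument applies to team $B$, which proves (b).

\paragraph{Loads Stay Close to Their Means.}
Fix a regular class and an incident item $e$.
The load of $e$ in this class is
\begin{align*}
&(W_e^A+\Delta_e^A)\Bigl(1-\frac{\Delta_e^B}{W_e^A}\Bigr)+(W_e^B+\Delta_e^B)\Bigl(1-\frac{\Delta_e^A}{W_e^B}\Bigr)+\sum_{P\ni e}y_G\,\bar\delta_P\\
&\qquad=W_e-\Delta_e^A\Delta_e^B\Bigl(\frac1{W_e^A}+\frac1{W_e^B}\Bigr)+\sum_{P\ni e}y_G\,\bar\delta_P ,
\end{align*}
where $G$ denotes the group of the piece $P$.
By~\eqref{eq:teams} and~\eqref{eq:T1}, the middle term has absolute value at most $8K^2\lambda L$.
For the last term, note that
\[
\sum_{P\ni e}y_G=W_e+\Delta_e^A+\Delta_e^B\le2W_e\le2D\omega .
\]
By~\eqref{eq:T2}, the last term is at most $2DK\lambda L^3$.
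Each regular class therefore exceeds its mean by $O(\lambda L^4)$.

In the light class, \eqref{eq:T1} bounds the excess by $2K\sqrt{\lambda L\cdot D\theta}=O(\lambda L^3)$.
Adding up the $O(L^3)$ classes proves (c).
\end{proof}

\subsection{Complete Mechanism and Truthfulness}\label{sec:complete}

Given the reports, the mechanism performs four steps.
\begin{enumerate}
\item Construct the role systems of Lemma~\ref{lem:roles}.
\item Sample a matrix $z$ from Lemma~\ref{lem:coord}, and extend $z$ and $\bar y$ from $I$ to $M$.
\item Round $z$ by Lemma~\ref{lem:slots}, using the partitions of Lemma~\ref{lem:roles}(c).
\item Give each unassigned good $e$ to agent $i$ with probability $(b_i-\bar y_{ie})/(1-\sum_j\bar y_{je})$, and remove the dummy goods.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds whenever $\eps=C\sqrt\beta\,L^5<1$.
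At every profile, the mechanism above satisfies $\Pr[e\in X_i]=b_i$ for all $i$ and $e$, and every allocation in its support satisfies
\[
v_i(X_i)\ge\APS_i\bigl((1-\eps)b_i\bigr)\qquad\text{for every agent }i .
\]
In particular, it is SD-truthful and TIE.
Its expected running time is polynomial in the input size and $1/\min_ib_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:roles}(b), Lemma~\ref{lem:coord}(c), and~\eqref{eq:par}, every outcome of Step~2 satisfies
\[
\sum_iz_{ie}\le1-\frac\eps4+O(\lambda L^7)=1-\frac C4\sqrt\beta\,L^5+O\bigl(\sqrt\beta\,L^4\bigr)\le1 .
\]
So $z$ is a partial fractional allocation, and Step~3 is well defined.
Each $z_i$ realizes a role, and Lemma~\ref{lem:roles}(c) gives the ex-post guarantee.
Step~4 only adds goods.

After Step~3, agent $i$ holds good $e$ with probability $\E[z_{ie}]=\bar y_{ie}<b_i$.
The good is unassigned with probability $1-\sum_j\bar y_{je}>0$.
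The probabilities in Step~4 sum to one, and they raise her marginal to exactly $b_i$.
This is true for every report profile, and for every outcome of the randomness used to construct the teams and their profiles.

Finally, $R$ is polynomial in $m$ and $U$.
Each team needs $R-1$ applications of Lemma~\ref{lem:balance}, and the teams are found in at most two trials in expectation.
All other steps take polynomial time.
Irrational parameters may be replaced by rational approximations, which affects only the constants.
\end{proof}

\begin{corollary}\label{cor:equal}
For equal entitlements, there is a mechanism with all marginals equal to $1/n$ that is ex-post $1$-out-of-$\bigl(n+O(\sqrt n\log^5n)\bigr)$ MMS.
It is SD-truthful and SD-envy-free, and it runs in expected polynomial time.
\end{corollary}

\begin{proof}
Here $\eps=O(\log^5n/\sqrt n)$.
If $\eps\le1/2$, apply Theorem~\ref{thm:main} and take $d=\lceil n/(1-\eps)\rceil\le n+2\eps n+1$.
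Otherwise, use the mechanism of Section~\ref{sec:simple}, for which $d=2n-1\le n+2\eps n$.
\end{proof}

\begin{corollary}\label{cor:most}
For equal entitlements, there is a mechanism with all marginals equal to $1/n$ that always gives the exact share $\mu_i^n$ to all but $O(\sqrt n\log^5n)$ agents.
Each agent receives her exact share with probability $1-O(\log^5n/\sqrt n)$.
\end{corollary}

\begin{proof}
We may assume that $n$ is large.
Choose $r=n-O(\sqrt n\log^5n)$ so that Corollary~\ref{cor:equal}, applied to $r$ agents, has $d\le n$.
Run that mechanism on a uniformly random set of $r$ agents.
Each marginal equals $(r/n)\cdot(1/r)=1/n$.
\end{proof}

\section{Lower Bounds}

We now show that order $\sqrt n$ extra bundles are necessary.
The instance is built around the agent with $n-1$ large goods from Section~\ref{sec:simple}, a familiar source of difficulty for the equal division~\cite{BFM26}.
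As in the lower bounds of~\cite{LTWZ26}, we start from identical reports and use the ex-post guarantee to restrict what a single deviating agent can receive.

\begin{theorem}\label{thm:lower}
Let $k$ be an integer with $0\le k\le\sqrt{n/2}-1$.
A mechanism that is ex-post $1$-out-of-$(n+k)$ MMS is neither SD-truthful nor SD-envy-free, even if it may leave goods unassigned.
\end{theorem}

\begin{proof}
Let $d=n+k$ and $s=2k+3$.
There are $2d$ goods, and $T$ denotes the first $n-1$ of them.
We use two valuations, both strictly decreasing in the index of the good, with values in the following ranges.
\begin{center}
\begin{tabular}{ccc}
\hline
Report & Goods in $T$ & Goods outside $T$\\
\hline
$u$ & $(1,2)$ & $(1,2)$\\
$u'$ & $(1,2)$ & $\bigl(1/s,\ 1/(s-1)\bigr)$\\
\hline
\end{tabular}
\end{center}
The set $T$ is an upper set of both valuations.

Under $u$, pairing the goods shows that the $1$-out-of-$d$ share exceeds $2$.
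An agent reporting $u$ must therefore receive at least two goods.

The assumption on $k$ gives $n\ge2(k+1)^2$.
So the number of goods outside $T$ is
\[
n+2k+1\ge2k^2+6k+3\ge(k+1)s .
\]
Under $u'$, we can thus form $n-1$ singletons from $T$ and $k+1$ bundles with at least $s$ other goods each.
The $1$-out-of-$d$ share of $u'$ therefore exceeds $1$.

Suppose that one agent reports $u'$ and all the others report $u$.
The others take at least $2(n-1)$ goods, so she receives at most $2k+2=s-1$ goods.
Any $s-1$ goods outside $T$ are worth less than $1$ to her.
Hence she receives a good from $T$ in every outcome.

Now consider the profile in which everyone reports $u$.
Some agent $i$ has $\E|X_i\cap T|\le(n-1)/n$.
By reporting $u'$, she raises this quantity to at least $1$, so the mechanism is not SD-truthful.
After this deviation, some other agent $j$ has $\E|X_j\cap T|\le(n-2)/(n-1)<\E|X_i\cap T|$.
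So the mechanism is not SD-envy-free either.
\end{proof}

\section{Conclusion and Open Problems}

We showed that the equal division of goods can be implemented by allocations that are all $1$-out-of-$(n+O(\sqrt n\log^5n))$ MMS.
The resulting mechanism is SD-truthful and SD-envy-free.
Under either requirement, its number of extra bundles is optimal up to logarithmic factors.

The main remaining question concerns TIE mechanisms whose marginals use cardinal information.
Our upper bound applies to this class, but our lower bound does not, and a polylogarithmic number of extra bundles may be possible.
It would also be interesting to remove the logarithmic factors from Corollary~\ref{cor:equal}.
Finally, one could seek a single TIE mechanism with both our ordinal guarantee and a constant multiplicative guarantee.
By~\cite{BFM26}, such a mechanism cannot have equal marginals.

\section*{Declaration for the Use of AI}
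This paper, including its proofs, was written by an AI system.
It has not been checked by a human referee or a proof assistant.

\appendix

\section{Proof of the Slot Rounding Lemma}\label{app:slots}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
For each agent and each of her parts, order her fractions by nonincreasing value.
Cut them into slots of total fraction $1$, splitting a good between two slots when necessary.
Only the last slot of a part can be incomplete.

This defines a fractional matching between slots and goods.
The bipartite matching polytope is integral, so we can write it in polynomial time as a convex combination of matchings.
Every full slot is matched in each of them.
Sampling a matching gives the required marginals and property~(a).

The good matched to a full slot is worth at least the fractional value of the next slot of the same part.
The agent therefore receives at least the fractional value of all slots of the part except the first.
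The first slot has fractional value at most $\max_{e\in P}v_i(e)$, which gives~(b).
\end{proof}

\section{Computing the Initial Bundles}\label{app:bundles}

We construct the list used in the proof of Lemma~\ref{lem:roles}, before the dummy goods are added.
Scale the agent's values to integers.
For an integer $\tau\ge1$, consider the linear program
\[
\max\Bigl\{\sum_{B:\,v(B)\ge\tau}x_B\ :\ \sum_{B\ni e}x_B\le1\ \text{ for all }e,\quad x\ge0\Bigr\}.
\]
If $\tau\le\APS((1-\eps)b)$, then its optimum is at least $1/((1-\eps)b)\ge(1+\eps)/b\ge d+2$.

Following~\cite{KK82}, run the ellipsoid method on the dual system
\[
p\ge0,\qquad p(M)\le d+1,\qquad p(B)\ge1\quad\text{whenever }v(B)\ge\tau .
\]
For separation, use the fully polynomial approximation scheme for minimum knapsack, with accuracy $1/(d+2)$.
It either finds a violated constraint or certifies that $(1+1/(d+2))\,p$ satisfies all the bundle constraints.

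In the latter case, the optimum is below $d+2$, so $\tau>\APS((1-\eps)b)$.
Otherwise, the ellipsoid method ends with polynomially many constraints that are jointly infeasible.
The linear program restricted to the corresponding bundles then has value above $d+1$, and a basic optimal solution uses at most $m$ bundles.
Set $Q=m$ and take $\lfloor Qx_B\rfloor$ copies of each bundle $B$.
This gives at least $dQ$ bundles, with every good in at most $Q$ of them, and we keep exactly $dQ$.

For $\tau=0$, use empty bundles.
The anyprice share is an integer between $0$ and $v(M)$, so binary search finds a suitable list for some $\tau\ge\APS((1-\eps)b)$.

\end{document}
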